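\documentclass[12pt,leqno]{amsart}
\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage{hyperref}

\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\TT{{\mathbb T}}
\def\HH{{\mathfrak H}}
\def\cS{{\mathcal S}}
\def\cF{{\mathcal F}}
\def\cN{{\mathcal N}}
\def\SL{{\mathrm{SL}}}
\def\new{{\mathrm{new}}}
\def\cusp{{\mathrm{cusp}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\title[Jacobi forms of index $D_{2n+1}$: a direct proof]{A direct proof of
the correspondence between Jacobi forms of index $D_{2n+1}$ and modular forms
of level $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11F50; Secondary 11F33, 11F37}
\keywords{Jacobi forms, Shimura lift, modular forms modulo $2$}

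\begin{document}

\begin{abstract}
Mocanu conjectured, and Hayashida proved, that Jacobi forms of index
$D_{2n+1}$ are isomorphic as a Hecke module to a certain space of elliptic
modular forms of level $2$. We give an elementary proof in three steps.
(i) One explicit Shimura lift is shown to be modular by Poisson summation.
(ii) This lift is shown to be injective by reduction modulo $2$.
(iii) The dimensions are compared.
The proof needs no trace formula, no Ikeda lift and no previously known case
of the Shimura correspondence. Step (ii) rests on a theorem of Nicolas and
Serre, of which we include a short proof.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Skoruppa and Zagier~\cite{SZ} identified the Hecke module of Jacobi forms of
given weight and integer index with a space of elliptic modular forms. For the
root lattices $D_r$ of odd rank, an analogous identification was conjectured
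by Mocanu~\cite[Conj.~3.30]{Mocanu} and proved by Hayashida~\cite{Ha}. The aim
of this paper is to give a short and elementary proof of that result. On cusp
forms the isomorphism will be given by one formula, which is the same for even
and for odd weight.

\subsection{Isomorphisms}
Throughout, $r\geq 1$ is odd and $k\geq 2$ is an integer. We put
$\kappa:=k+\frac{r+1}{2}$. Let $J_{\kappa,D_r}$ be the space of Jacobi forms
of weight $\kappa$ and index $D_r$, and let $J_{\kappa,D_r}^{\cusp}$ be its
subspace of cusp forms (see \S\ref{ss:basic}).

The symbols $M_{2k}(N)$ and $S_{2k}(N)$ stand for modular forms and cusp forms
of weight $2k$ on $\Gamma_0(N)$. A superscript ``new'' selects the new
subspace, and a superscript $\epsilon\in\{+,-\}$ selects the forms with
\[
 f(-1/(N\tau))=\epsilon\,(-1)^kN^k\tau^{2k}f(\tau).
\]
An isomorphism of Hecke modules is a linear bijection that respects the Hecke
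operators at all odd primes.

\begin{theorem}[{\cite[Thm.~1.1]{Ha}}]\label{thm:main}
Let $\epsilon_1:=-\left(\frac{-4}{r}\right)$ and
$\epsilon_2:=-\left(\frac{-8}{r}\right)$. For every odd $r\geq1$ and every
$k\geq 2$, there is an isomorphism of Hecke modules
\[
 J_{k+\frac{r+1}{2},D_r}\cong
 M_{2k}^{\new,\epsilon_2}(2)\oplus M_{2k}^{\epsilon_1}(1).
\]
\end{theorem}

To describe the map that we use, we attach to $r$ two integers
$s\equiv t\equiv -r \bmod 8$:
\[
\begin{array}{c|cccc}
 r \bmod 8 & 1&3&5&7\\ \hline
 s&7&5&3&1\\
 t&15&5&3&1\\
 \epsilon_2&-&-&+&+
\end{array}
\]
Let $\chi:=\left(\frac{\cdot}{t}\right)$ be the Jacobi symbol, which is
identically $1$ if $t=1$. The Fourier coefficients of a Jacobi form $\phi$ can
be written as $c_j(N)$ with $j\in\Z/4\Z$ and $N\equiv tj^2\bmod 8$
(see~\eqref{id:decom}). For $\phi\in J_{\kappa,D_r}^{\cusp}$ we define
\begin{equation}\label{id:lift}
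 b(m):=c_m(tm^2),\qquad
 \cS(\phi):=\sum_{n\geq1}\Bigl(\sum_{d\mid n}\chi(d)\,d^{k-1}\,b(n/d)\Bigr)q^n .
\end{equation}

\begin{theorem}\label{thm:lift}
The map $\cS$ sends $J_{\kappa,D_r}^{\cusp}$ into $S_{2k}^{\epsilon_2}(2)$ and
respects the Hecke operators. If $\kappa$ is odd, its image lies in
$S_{2k}^{\new,\epsilon_2}(2)$.
\end{theorem}

\begin{theorem}\label{thm:inj}
The map $\cS$ is injective.
\end{theorem}

Theorem~\ref{thm:main} is obtained from these two theorems by counting
dimensions. The count also gives the following supplement.

\begin{cor}\label{cor:iso}
The map $\cS$ is an isomorphism from $J_{\kappa,D_r}^{\cusp}$ onto
$S_{2k}^{\epsilon_2}(2)$ if $\kappa$ is even, and onto
$S_{2k}^{\new,\epsilon_2}(2)$ if $\kappa$ is odd.
\end{cor}

The reason for Theorem~\ref{thm:inj} is as follows. Modulo $2$, the series
$\sum_Nc_1(N)q^N$ is a sum of odd powers of the discriminant $\Delta$. Such a
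sum is determined by its coefficients at the integers $3^a5^b$. Those among
these integers which are congruent to $t$ modulo $8$ have the form $tm^2$, so
the lift sees all of them.

\subsection{Earlier work}
The proof in~\cite{Ha} has three separate parts. The old forms are produced by
the Ikeda lift~\cite{Ik}. The new forms of even weight are treated with the
newform theory of Ueda and Yamana~\cite{UY} for the Kohnen plus space of
level $8$. The forms of odd weight are treated with a theorem of
Yang~\cite{Yang}, which is proved, like the main theorem of~\cite{SZ}, by a
comparison of traces. For cusp forms of even weight there is also an earlier
correspondence of Yamana~\cite{Yamana} for maximal lattices, again based
on~\cite{UY}. None of these correspondences is used below.

Several of our ingredients have known sources. Formula~\eqref{id:lift} is a
Shimura lift of the type studied in \cite{SZ,Br,Aj}. For odd $\kappa$ it
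occurs in \cite[Thm.~1.9]{Ha}, where its modularity is deduced from
Theorem~\ref{thm:main}. Our proof of Theorem~\ref{thm:lift} is an adaptation
of the method of Shimura~\cite{Sh} and Niwa~\cite{Ni} (see also~\cite{Ci83}).
It is short because at level $2$ only one functional equation has to be
checked.

The fact about powers of $\Delta$ (Proposition~\ref{prop:NS}) is due to
Nicolas and Serre \cite[Th\'eor\`eme~5.1]{NS}. Their long induction was
simplified in \cite{Ge,Monsky}. We give a different proof, which uses a
version modulo $2$ of Selberg's identity for the Shimura lift of a product with
a theta function (see~\cite{Ci89}).

The idea of applying the theorem of Nicolas and Serre to coefficients of forms
of half-integral weight appears in recent work of Jin~\cite[\S3]{Jin} and
Xue~\cite[Lemma~2.1]{Xue}. They start from the Shimura correspondence for
level $1$ and deduce the non-vanishing of central $L$-values. Here the same
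idea replaces the trace formula and yields the correspondence itself.

\medskip

Section~\ref{sec:prelim} lists the standard facts that we quote.
Section~\ref{sec:decom} describes $J_{\kappa,D_r}$ explicitly and computes its
dimension. Theorems~\ref{thm:lift} and~\ref{thm:inj} are proved in
Sections~\ref{sec:lift} and~\ref{sec:mod2}, and Theorem~\ref{thm:main} is
deduced in Section~\ref{sec:main}.

\section{Jacobi forms and elliptic modular forms}\label{sec:prelim}

\subsection{Basic properties}\label{ss:basic}
We write $e(x):=e^{2\pi ix}$ and $q:=e(\tau)$, where $\tau=u+iv$ lies in the
upper half-plane $\HH$. Half-integral powers are taken with the principal
branch. For a positive-definite even lattice $L$ with bilinear form
$\beta(x,y)$, we put $\beta(x):=\frac12\beta(x,x)$. A matrix
$\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL(2,\Z)$
acts on functions on $\HH\times(L\otimes\C)$ by
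\[
 (\phi|_{\kappa,L}\gamma)(\tau,z):=(c\tau+d)^{-\kappa}\,
 e\!\left(\frac{-c\beta(z)}{c\tau+d}\right)
 \phi\!\left(\gamma\tau,\frac{z}{c\tau+d}\right).
\]

The lattice $D_r$ consists of the vectors in $\Z^r$ with even coordinate sum,
with the standard inner product. Let $D_r^\sharp$ be its dual. Since $r$ is
odd, $D_r^\sharp/D_r$ is cyclic of order $4$. It is generated by
$\omega:=(\frac12,\dots,\frac12)$, and $\beta(j\omega)=rj^2/8$. For
$j\in\Z/4\Z$ we set
\[
 \Theta_j(\tau,z):=\sum_{x\in j\omega+D_r}e(\tau\beta(x)+\beta(x,z)).
\]
The space $J_{\kappa,D_r}$ consists of the holomorphic functions $\phi$ which
satisfy $\phi|_{\kappa,D_r}\gamma=\phi$ for all $\gamma\in\SL(2,\Z)$ and have
the form
\begin{equation}\label{id:decom}
 \phi=\sum_{j\bmod 4}h_j(\tau)\Theta_j(\tau,z),\qquad
 h_j(\tau)=\sum_{\substack{N\geq0\\ N\equiv tj^2\bmod 8}}c_j(N)\,q^{N/8}.
\end{equation}
This is the usual definition, written in terms of the theta decomposition
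(see \cite[\S2]{BS}). The form $\phi$ is a cusp form if and only if
$c_0(0)=0$.

\subsection{Theta functions}
For fixed $\tau$, the four functions $\Theta_j$ of $z$ are linearly
independent. They satisfy $\Theta_j(\tau,-z)=\Theta_{-j}(\tau,z)$,
$\Theta_j(\tau+1,z)=e(rj^2/8)\Theta_j(\tau,z)$ and
\begin{equation}\label{id:Theta}
 \Theta_j(-1/\tau,z/\tau)=\tfrac12\,e(-r/8)\,\tau^{r/2}e(\beta(z)/\tau)
 \sum_{l\bmod 4}e(-rjl/4)\,\Theta_l(\tau,z).
\end{equation}
The constant matrices in the last two formulas are unitary. Since
$t\equiv-r\bmod 8$, a function of the form~\eqref{id:decom} is a Jacobi form
if and only if $h_{-j}=(-1)^\kappa h_j$ and
\begin{equation}\label{id:h}
\begin{aligned}
 h_j(\tau+1)&=e(tj^2/8)\,h_j(\tau),\\
 h_j(-1/\tau)&=\tfrac12\,e(-t/8)\,\tau^{k+\frac12}
 \sum_{l\bmod 4}e(-tjl/4)\,h_l(\tau).
\end{aligned}
\end{equation}

We also need the classical transformation formula of Hecke and Schoeneberg
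(see \cite[\S4.9]{Mi}, and \cite[\S1]{Yamana} for the version with the
variable $z$). Let $L$ be a positive-definite even lattice of even rank $n$
whose determinant is the odd squarefree integer $t$. Then
$\Theta_L:=\sum_{x\in L}e(\tau\beta(x)+\beta(x,z))$ satisfies
\begin{equation}\label{id:HS}
 \Theta_L|_{n/2,L}\gamma=\chi(d)\,\Theta_L\qquad
 \text{for }\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)
 \in\Gamma_0(t).
\end{equation}

\subsection{Hecke operators}
For an odd prime $p$, the Hecke operator $T^J(p)$ on $J_{\kappa,D_r}$ replaces
$c_j(N)$ by
\begin{equation}\label{id:hecke}
 c_{pj}(p^2N)+p^{k-1}\left(\frac{(-1)^{(r+1)/2}N}{p}\right)c_j(N)
 +p^{2k-1}c_{pj}(N/p^2).
\end{equation}
Coefficients with non-integral argument are always understood to be zero.
These are the operators of \cite[Thm.~2.6.1]{Aj}, which are the ones used in
\cite{Mocanu,Ha}. They commute with each other. On elliptic modular forms of
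weight $2k$, the operator $T(p)$ replaces the coefficient $a(n)$ by
$a(pn)+p^{2k-1}a(n/p)$.

\subsection{Modular forms of level $2$}\label{ss:level2}
Let $\eta$ be the Dedekind eta-function, let $\Delta:=\eta^{24}$, and let
$E_w$ be the Eisenstein series of weight $w$ and level $1$ with constant
term $1$. We put
\begin{align*}
 G_2&:=2E_2(2\tau)-E_2(\tau)\in M_2^+(2),\\
 G_4&:=E_4(\tau)-4E_4(2\tau)\in M_4^-(2),\\
 G_8&:=\eta(\tau)^8\eta(2\tau)^8\in S_8^+(2).
\end{align*}
The ring of modular forms on $\Gamma_0(2)$ is the polynomial ring
$\C[G_2,G_4]$, and $G_8$ generates the ideal of cusp forms. Hence
$\dim M_w(2)=\lfloor w/4\rfloor+1$ for even $w\geq0$. The basis element
$G_8G_2^{k-4-2i}G_4^i$ of $S_{2k}(2)$ has sign $(-1)^i$, and so
\begin{equation}\label{id:dimS}
 \dim S_{2k}^+(2)=\lfloor k/4\rfloor,\qquad
 \dim S_{2k}^-(2)=\lfloor (k-2)/4\rfloor .
\end{equation}

Let $(f|W)(\tau):=2^{-k}\tau^{-2k}f(-1/(2\tau))$. This unitary involution of
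$S_{2k}(2)$ commutes with $T(p)$ for odd $p$. The new subspace is the
orthogonal complement of $S_{2k}(1)\oplus S_{2k}(1)|W$ (see~\cite{AL}). Taking
eigenspaces of $W$, we get an isomorphism of Hecke modules
\begin{equation}\label{id:oldnew}
 S_{2k}^{\epsilon}(2)\cong S_{2k}^{\new,\epsilon}(2)\oplus S_{2k}(1).
\end{equation}
The trace of $f\in S_{2k}(2)$ to level $1$ is $f+2^{1-k}f|W|U(2)$, where
$U(2)$ replaces $a(n)$ by $a(2n)$. Finally, since $k\geq2$, the Eisenstein
space is spanned by the old forms $E_{2k}(\tau)$ and $E_{2k}(2\tau)$. Thus
$M_{2k}^{\new}(2)=S_{2k}^{\new}(2)$.

\section{Theta decomposition and dimensions}\label{sec:decom}

In this section we solve the equations~\eqref{id:h}. Descriptions of this
kind are known (see \cite{BS}, and \cite[\S5]{Ha} for odd weight), but the
proof takes only a few lines. We use Jacobi's theta constants
\[
 \theta_2:=\sum_{m\text{ odd}}q^{m^2/8},\qquad
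 \theta_3:=\sum_{m\in\Z}q^{m^2/2},\qquad
 \theta_4:=\sum_{m\in\Z}(-1)^mq^{m^2/2},
\]
which, like $\eta$, have no zeros in $\HH$.

\begin{prop}\label{prop:structure}
The map $\phi\mapsto h_1$ is a linear bijection from $J_{\kappa,D_r}$ onto
\[
\begin{cases}
 \theta_2^{\,s}M_w(2)\ \text{ with }w:=k+\frac{1-s}{2},
   &\text{if $\kappa$ is even},\\[2pt]
 \eta^{3s}M_w(1)\ \text{ with }w:=k+\frac{1-3s}{2},
   &\text{if $\kappa$ is odd}.
\end{cases}
\]
\end{prop}

\begin{proof}
In both cases $w$ is even, and $h_1=O(q^{s/8})$ by~\eqref{id:decom}.

Let $\kappa$ be odd. Then $h_0=h_2=0$ and $h_3=-h_1$, so \eqref{id:h} reduces
to
\[
 h_1(\tau+1)=e(s/8)h_1(\tau),\qquad
 h_1(-1/\tau)=e(-3s/8)\tau^{k+\frac12}h_1(\tau).
\]
The function $\eta^{3s}$ obeys the same laws in weight $3s/2$. Hence they say
exactly that $h_1/\eta^{3s}\in M_w(1)$.

Let $\kappa$ be even, so that $h_3=h_1$. Put $f_2:=2h_1$, $f_3:=h_0+h_2$ and
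$f_4:=h_0-h_2$. Then \eqref{id:h} becomes
\begin{align*}
 (f_2,f_3,f_4)(\tau+1)&=(e(s/8)f_2,\,f_4,\,f_3)(\tau),\\
 (f_2,f_3,f_4)(-1/\tau)&=e(-s/8)\,\tau^{k+\frac12}\,(f_4,f_3,f_2)(\tau).
\end{align*}
The triple $(\theta_2^s,\theta_3^s,\theta_4^s)$ obeys the same laws in weight
$s/2$. Put $g_i:=f_i/\theta_i^s$. The laws then say that the generators
$T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and
$S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, acting in
weight $w$, permute $g_2,g_4,g_3$ as they permute the cosets $\Gamma_0(2)$,
$\Gamma_0(2)S$, $\Gamma_0(2)ST$. In other words, $g_2$ is invariant under
$\Gamma_0(2)$, and $g_4=g_2|_wS$, $g_3=g_2|_wST$. The condition $N\geq0$
in~\eqref{id:decom} says that the three $g_i$ are bounded as $v\to\infty$. So
$\phi$ corresponds to an arbitrary element $g_2$ of $M_w(2)$.
\end{proof}

We put
\[
 X:=\sum_{m>0\text{ odd}}q^{m^2}\in\F_2[[q]].
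\]
This is the reduction modulo $2$ of $\frac12\theta_2(8\tau)$. It is also the
reduction of
$\eta(8\tau)^3=\sum_{m>0}\left(\frac{-4}{m}\right)mq^{m^2}$, and therefore of
$\Delta$.

\begin{cor}\label{cor:basis}
The space $J_{\kappa,D_r}$ has a basis $\phi_0,\phi_1,\dots$ such that the
series $h_1(8\tau)=\sum_Nc_1(N)q^N$ attached to $\phi_i$ has integer
coefficients and reduces to $X^{s+8i}$ modulo~$2$.
\end{cor}

\begin{proof}
Use the bases $(\theta_2/2)^{s+8i}G_2^{w/2-2i}$ of $\theta_2^sM_w(2)$ and
$(\eta^3)^{s+8i}E_4^{a}E_6^{b}$ of $\eta^{3s}M_w(1)$. In the second one,
we choose one solution of $4a+6b=w-12i$ with $a,b\geq 0$ for each $i\geq0$ for
which there is one. The forms $G_2$, $E_4$, $E_6$ are congruent to $1$
modulo~$2$.
\end{proof}

\begin{cor}\label{cor:dim}
We have
\[
 \dim J_{\kappa,D_r}=
 \begin{cases}
 \dim S_{2k}^{\epsilon_2}(2)+1,&\text{if $\kappa$ is even},\\
 \dim S_{2k}^{\new,\epsilon_2}(2),&\text{if $\kappa$ is odd}.
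 \end{cases}
\]
\end{cor}

\begin{proof}
Let $\kappa$ be even, so that $\dim J_{\kappa,D_r}=\lfloor w/4\rfloor+1$. If
$\epsilon_2=+$, then $w$ is the even one of $k$ and $k-1$. If $\epsilon_2=-$,
it is the even one of $k-2$ and $k-3$. The claim follows from~\eqref{id:dimS}.

Let $\kappa$ be odd. By~\eqref{id:oldnew}, we must show that
\[
 \dim M_w(1)=\dim S_{2k}^{\epsilon_2}(2)-\dim S_{2k}(1).
\]
Since $w\geq-8$ and $k\geq2$, both sides grow by $1$ when $k$ grows by $12$.
For $2\leq k\leq13$ the two sides are equal, with the following values.
\[
\begin{array}{cc|cccccccccccc}
 &k&2&3&4&5&6&7&8&9&10&11&12&13\\ \hline
 \epsilon_2=+&w&-2&2&0&4&2&6&4&8&6&10&8&12\\
 &\text{value}&0&0&1&1&0&1&1&1&1&1&1&2\\ \hline
 \epsilon_2=-&w&-8&-4&-6&-2&-4&0&-2&2&0&4&2&6\\
 &\text{value}&0&0&0&0&0&1&0&0&1&1&0&1
\end{array}
\]
This proves the claim for all $k\geq2$.
\end{proof}

\section{The map from Jacobi forms to elliptic modular forms}\label{sec:lift}

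The goal of this section is Theorem~\ref{thm:lift}. We fix
$\phi\in J_{\kappa,D_r}^{\cusp}$ and write $F:=\cS(\phi)=\sum a(n)q^n$.

\subsection{Hecke operators}

\begin{lemma}\label{lem:hecke}
For every odd prime $p$ we have $\cS(\phi|T^J(p))=F|T(p)$ as formal power
series.
\end{lemma}

\begin{proof}
We have $(-1)^{(r+1)/2}=(-1)^{(t-1)/2}$, and $t$ is squarefree.
By~\eqref{id:hecke} and quadratic reciprocity, $T^J(p)$ therefore replaces
$b(m)$ by
\[
 b^*(m)=b(pm)+
 \begin{cases}
 \lambda\, b(m),&\text{if }p\nmid m,\\
 p^{2k-1}b(m/p),&\text{if }p\mid m,
 \end{cases}
 \qquad \lambda:=\chi(p)p^{k-1}.
\]
The passage from $b$ to $a$ is convolution with the completely multiplicative
function $\chi(d)d^{k-1}$. Its factors at the primes other than $p$ commute
with $b\mapsto b^*$ and with $T(p)$, so only the factor at $p$ matters. For
$p\nmid n$, this factor turns $B(x):=\sum_ib(p^in)x^i$ into
$A(x):=B(x)/(1-\lambda x)$. The series attached to $b^*$ is
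$B^*=(B-B(0))/x+\lambda B(0)+p^{2k-1}xB$, and
\[
 \frac{B^*}{1-\lambda x}=\frac{A-A(0)}{x}+p^{2k-1}xA .
\]
The right-hand side is the action of $T(p)$ on $A$.
\end{proof}

\subsection{The functional equation}
Let $\nu\in\{0,1\}$ be congruent to $\kappa$ modulo $2$, and put
$\ell:=k-\nu\geq1$. For $j\in\Z/4\Z$ we set
\[
 \vartheta_j(\tau):=\sum_{m\equiv j\bmod 4}m^\nu q^{m^2/8}.
\]
Differentiating the case $r=1$ of~\eqref{id:Theta} $\nu$ times at $z=0$ gives
\begin{equation}\label{id:vartheta}
 \vartheta_j(-1/\tau)=\tfrac12\,e(-1/8)\,\tau^{\nu+\frac12}
 \sum_{l\bmod4}e(-jl/4)\,\vartheta_l(\tau).
\end{equation}
We consider the two functions
\[
 \Phi(\tau):=v^{\nu+\frac12}\sum_{j\bmod 4}
   h_j(\tau)\overline{\vartheta_j(t\tau)},\qquad
 \Psi(\tau):=v^{\nu+\frac12}\sum_{j\bmod 4}
   h_j(t\tau)\overline{\vartheta_{tj}(\tau)} .
\]
For a function $P$ of period $1$, we write $P_0(v):=\int_0^1P(u+iv)\,du$.

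\begin{lemma}\label{lem:Phi}
The following hold.
\begin{itemize}
\item[(i)] $\Phi(-1/(t\tau))=e((1-t)/8)\,(t\tau)^\ell\,\Psi(\tau)$.
\item[(ii)] For $P\in\{\Phi,\Psi\}$ and $\gamma\in\Gamma_0(t)$ with bottom row
$(c,d)$, we have $P(\gamma\tau)=\chi(d)(c\tau+d)^\ell P(\tau)$.
\item[(iii)] $\Phi_0(v)=2v^{\nu+\frac12}\sum_{m\geq1}m^\nu b(m)e^{-\pi tm^2v/2}$
and $\Psi_0(v)=t^{-1/2}\Phi_0(tv)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Insert \eqref{id:h} and~\eqref{id:vartheta}, and use that
$\frac14\sum_je(j(l'-tl)/4)$ is $1$ for $l'\equiv tl\bmod 4$ and $0$
otherwise. This gives
\[
 \sum_jh_j\Bigl(\frac{-1}{t\tau}\Bigr)
 \overline{\vartheta_j\Bigl(\frac{-1}{\tau}\Bigr)}
 =e\Bigl(\frac{1-t}{8}\Bigr)(t\tau)^{k+\frac12}\,
 \overline{\tau^{\nu+\frac12}}
 \sum_lh_l(t\tau)\overline{\vartheta_{tl}(\tau)} .
\]
Now multiply by the $(\nu+\frac12)$-th power of
$\operatorname{Im}(-1/(t\tau))=v/(t|\tau|^2)$.

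(ii) Consider the lattice
\[
 L:=\{(x,m)\in D_r^\sharp\times\Z\ :\ x\equiv m\omega\bmod D_r\}
\]
with the quadratic form $\beta(x)+tm^2/8$. It is even because $8\mid r+t$. It
contains $D_r\times4\Z$, of determinant $16t$, with index $4$, so its
determinant is $t$. We differentiate~\eqref{id:HS} $\nu$ times in the last
coordinate of $z$ and set that coordinate equal to zero. We find that
$\sum_j\vartheta_j(t\tau)\Theta_j(\tau,z)$ transforms under $\Gamma_0(t)$ with
weight $\frac{r+1}{2}+\nu$, index $D_r$ and character $\chi$.

Now compare the coefficients of the $\Theta_j$ in this law and in the law for
$\phi$. For the vectors $h:=(h_j)$ and $\vartheta:=(\vartheta_j)$ we obtain
\[
 h(\gamma\tau)=(c\tau+d)^{k+\frac12}U_\gamma h(\tau),\qquad
 \vartheta(t\,\gamma\tau)=\chi(d)(c\tau+d)^{\nu+\frac12}U_\gamma\vartheta(t\tau)
\]
with one and the same unitary matrix $U_\gamma$. This proves the law for
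$\Phi$. The law for $\Psi$ follows from (i), because $\tau\mapsto-1/(t\tau)$
normalizes $\Gamma_0(t)$ and $\chi$ is real.

(iii) The terms of $\Phi$ that do not depend on $u$ come from $N=tm^2$ with
$m\equiv j\bmod 4$. We have $b(0)=0$ and $b(-m)=(-1)^\nu b(m)$, which gives the
first formula. For $\Psi$, the condition is $tN=n^2$ with $n\equiv tj\bmod4$.
Since $t$ is squarefree, this means $n=tm$ and $N=tm^2$ with
$m\equiv j\bmod 4$. Hence
$\Psi_0(v)=2v^{\nu+\frac12}\sum_{m\geq1}(tm)^\nu b(m)e^{-\pi t^2m^2v/2}$,
which equals $t^{-1/2}\Phi_0(tv)$.
\end{proof}

For $y>0$ we define
\[
 K(\tau,y):=\sum_{c,d\in\Z}\chi(d)(ct\tau+d)^\ell
 \exp\Bigl(-\frac{\pi y^2|ct\tau+d|^2}{tv}\Bigr).
\]
Recall that $\sum_{x\bmod t}\chi(x)e(nx/t)=\chi(n)g(\chi)$, where the Gauss sum
$g(\chi)$ is $\sqrt t$ for $t=1,5$ and $i\sqrt t$ for $t=3,15$. In all four
cases,
\begin{equation}\label{id:sign}
 e((1-t)/8)\,g(\chi)=\epsilon_2\sqrt t .
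\end{equation}

\begin{lemma}\label{lem:K}
We have
\[
 K\Bigl(\frac{-1}{t\tau},y\Bigr)=\frac{g(\chi)}{t}\,y^{-2\ell-2}\,
 (t\tau)^{-\ell}\,K\Bigl(\tau,\frac{1}{\sqrt t\,y}\Bigr).
\]
\end{lemma}

\begin{proof}
On the Euclidean plane $\C$, the function $z^\ell e^{-\pi\alpha|z|^2}$ has
Fourier transform $(-i\xi)^\ell\alpha^{-\ell-1}e^{-\pi|\xi|^2/\alpha}$. The
lattice $t(\Z\tau+\Z)$ has covolume $t^2v$. Its dual consists of the points
$\xi=i(c\tau+d)/(tv)$, and $\operatorname{Re}\xi=-c/t$. We take
$\alpha=y^2/(tv)$, apply Poisson summation to the coset $x+t(\Z\tau+\Z)$,
multiply by $\chi(x)$ and sum over $x\bmod t$. The result is
\[
 K(\tau,y)=\frac{g(\chi)}{t}\,y^{-2\ell-2}\sum_{c,d\in\Z}\chi(-c)(c\tau+d)^\ell
 \exp\Bigl(-\frac{\pi|c\tau+d|^2}{ty^2v}\Bigr).
\]
When $\tau$ is replaced by $-1/(t\tau)$, the number $c\tau+d$ becomes
$(dt\tau-c)/(t\tau)$, and $|c\tau+d|^2/v$ becomes $|dt\tau-c|^2/(tv)$. This
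gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
The function $v^{k+\frac12}\sum_j|h_j|^2$ is invariant under $\SL(2,\Z)$. It
decays exponentially as $v\to\infty$, because $\phi$ is a cusp form. In
particular it is bounded, so $b(m)=O(m^{k+\frac12})$ and $F$ is holomorphic
on~$\HH$.

Let $P\in\{\Phi,\Psi\}$. In a non-zero term of $K$, the pair $(ct,d)$ is a
positive integer $n$ times the bottom row of a matrix in $\Gamma_0(t)$. With
$\Gamma_\infty:=\{\pm T^i\}$, Lemma~\ref{lem:Phi}(ii) therefore gives
\[
 P(\tau)K(\tau,y)=2\sum_{n\geq1}\chi(n)n^\ell
 \sum_{\gamma\in\Gamma_\infty\backslash\Gamma_0(t)}
 P(\gamma\tau)\exp\Bigl(-\frac{\pi y^2n^2}{t\operatorname{Im}\gamma\tau}\Bigr).
\]
At each cusp, $P$ decays exponentially, while the sum of the absolute values
of the terms of $K$ grows at most polynomially. So we may integrate and
unfold:
\begin{equation}\label{id:unfold}
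\begin{aligned}
 I(P,y)&:=\int_{\Gamma_0(t)\backslash\HH}P(\tau)K(\tau,y)\frac{du\,dv}{v^2}\\
 &\phantom{:}=2\sum_{n\geq1}\chi(n)n^\ell
 \int_0^\infty P_0(v)\,e^{-\pi y^2n^2/(tv)}\frac{dv}{v^2}.
\end{aligned}
\end{equation}
By Lemma~\ref{lem:Phi}(iii), this implies
$I(\Psi,y)=\sqrt t\,I(\Phi,\sqrt t\,y)$. We substitute
$\tau\mapsto-1/(t\tau)$ in the integral defining $I(\Phi,y)$. Using
Lemma~\ref{lem:Phi}(i), Lemma~\ref{lem:K} and~\eqref{id:sign}, we get
\begin{equation}\label{id:FE}
 I(\Phi,y)=\frac{\epsilon_2}{\sqrt t}\,y^{-2\ell-2}\,
 I\Bigl(\Psi,\frac1{\sqrt t\,y}\Bigr)
 =\epsilon_2\,y^{-2\ell-2}\,I(\Phi,1/y).
\end{equation}

Next we evaluate~\eqref{id:unfold} for $P=\Phi$ term by term. We use the
elementary integral
\[
 \int_0^\infty v^{\nu-\frac12}e^{-\alpha_0/v-\alpha_1v}\,\frac{dv}{v}
 =\sqrt{\pi/\alpha_\nu}\;e^{-2\sqrt{\alpha_0\alpha_1}}\qquad(\nu=0,1)
\]
with $\alpha_0=\pi y^2n^2/t$ and $\alpha_1=\pi tm^2/2$. The resulting double
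series converges absolutely, and we find
\[
 I(\Phi,y)=C\,y^{\nu-1}\sum_{n,m\geq1}\chi(n)n^{k-1}b(m)\,e^{-\sqrt2\pi mny}
 =C\,y^{\nu-1}F\Bigl(\frac{iy}{\sqrt2}\Bigr),
\]
where $C>0$ depends only on $t$ and $\nu$. Since $\ell+\nu=k$, the
identity~\eqref{id:FE} now reads
\[
 F\Bigl(\frac{i}{\sqrt2\,y}\Bigr)=\epsilon_2\,y^{2k}F\Bigl(\frac{iy}{\sqrt2}\Bigr).
\]
Thus $F|W=\epsilon_2(-1)^kF$ on the imaginary axis, and hence on $\HH$. The
group $\Gamma_0(2)$ is generated by $-1$, $T$ and $WTW^{-1}$, and $W$
interchanges its two cusps. Therefore $F\in S_{2k}^{\epsilon_2}(2)$. The
statement about Hecke operators is Lemma~\ref{lem:hecke}.

Finally, let $\kappa$ be odd. Then $b(m)=0$ for even $m$, so
$F|U(2)=\chi(2)2^{k-1}F$ by~\eqref{id:lift}. For each of the four values of
$t$ we have $\epsilon_2\chi(2)=(-1)^{(t-1)/2}=(-1)^{(r+1)/2}$. So the trace of
$F$ to level $1$ is
\[
 \bigl(1+\epsilon_2\chi(2)(-1)^k\bigr)F=\bigl(1+(-1)^\kappa\bigr)F=0 .
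\]
Hence $F$ is orthogonal to $S_{2k}(1)$. As $F|W=\pm F$, it is also orthogonal
to $S_{2k}(1)|W$, and so it lies in the new subspace.
\end{proof}

\section{Modular forms modulo $2$}\label{sec:mod2}

The goal of this section is Theorem~\ref{thm:inj}. We write $a_n(f)$ for the
coefficient of $q^n$ in $f\in\F_2[[q]]$. Let $\cF$ be the $\F_2$-span of
$X,X^3,X^5,\dots$, and let $\cN:=\{3^a5^b: a,b\geq0\}$. Note that $X^d$ starts
with $q^d$ and involves only exponents $n\equiv d\bmod 8$.

\begin{prop}[Nicolas--Serre]\label{prop:NS}
If $f\in\cF$ satisfies $a_n(f)=0$ for all $n\in\cN$, then $f=0$.
\end{prop}

This is immediate from \cite[Th\'eor\`eme~5.1]{NS}, which states that every
non-zero $f\in\cF$ is sent to $X$ by some product $T_3^aT_5^b$ of the Hecke
operators defined below. A reader who accepts that result may go directly to
\S\ref{ss:inj}. We prove the proposition without it in \S\ref{ss:T35} and
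\S\ref{ss:NS}.

\subsection{The operators $T_3$ and $T_5$}\label{ss:T35}
For odd $n\geq1$, the Hecke operator $T_n$ on $\F_2[[q]]$ is given by
\[
 a_m(T_nf)=\sum_{d\mid(m,n)}a_{mn/d^2}(f).
\]
These operators commute with each other and with $f\mapsto f^2$. The
polynomials in $X$ of degree at most $D$ are the reductions of the forms in
$M_{12D}(1)$ with integer coefficients. Hence $T_n$ preserves $\F_2[X]$ and
$\cF$, and does not raise the degree in $X$. The $T_n$ with $n\in\cN$ span the
algebra $\TT:=\F_2[T_3,T_5]$.

For $p\in\{3,5\}$ and a polynomial $f$, we have
\begin{equation}\label{id:modeq}
 T_p\bigl(f(X)\bigr)=\sum_Yf(Y),
\end{equation}
where $Y$ runs over the $p+1$ roots of $(X+Y)^{p+1}+XY$. Indeed, $T_p$ is the
sum over the substitutions $q\mapsto q^p$ and $q\mapsto\zeta q^{1/p}$ with
$\zeta^p=1$, and this polynomial is the modular equation of level $p$ for
$\Delta$ modulo $2$. The two modular equations are found by a finite
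computation; see \cite[\S3]{NS}.

Let $\partial_j$ be the linear map on $\F_2[X]$ with
$\partial_jX^d=\binom djX^{d-j}$.

\begin{lemma}\label{lem:taylor}
The following hold.
\begin{itemize}
\item[(i)] If $p\in\{3,5\}$ and $f\in\F_2[X]$ has degree $d$, then $T_pf$ is
$\binom dpX^{d-p+1}$ plus terms of degree less than $d-p+1$.
\item[(ii)] Every element of $\TT$ acts on $\F_2[X]$ as
$\sum_{j\geq0}u_j\partial_j$ with $u_j\in\F_2[X]$ and $\deg u_j\leq j/2$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $Y=X+Z$ in~\eqref{id:modeq}. Taylor's formula gives
$T_p=\sum_ju_j\partial_j$, where $u_j$ is the $j$-th power sum of the roots of
$Z^{p+1}+XZ+X^2$. By Newton's identities,
\[
 u_0=\dots=u_{p-1}=0,\qquad u_p=X,\qquad
 u_j=Xu_{j-p}+X^2u_{j-p-1}\quad(j>p).
\]
Hence $u_{p+1}=0$, and $\deg u_j\leq 2j/(p+1)$ by induction. For $j>p+1$, the
term $u_j\partial_j$ lowers the degree by at least $j(p-1)/(p+1)>p-1$. This
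proves (i), and also (ii) for $T_3$ and $T_5$.

The property in (ii) passes to products. Indeed, by the Leibniz rule,
$u\partial_i\circ u'\partial_j$ is an $\F_2$-linear combination of the terms
$u\,(\partial_lu')\,\partial_{i+j-l}$, and
$\deg(u\,\partial_lu')\leq\frac i2+\frac j2-l\leq\frac{i+j-l}2$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:NS}}\label{ss:NS}
Let $\cF(D)$ be the space of elements of $\cF$ of degree at most $D$. We first
note the following fact about a linear combination $R$ of the $T_n$:
\begin{equation}\label{id:principle}
 \text{if $a_1(Rh)=0$ for all $h\in\cF(D)$, then $RX^c=0$ for $1\leq c\leq D$.}
\end{equation}
Indeed, $a_n(Rh)=a_1(RT_nh)=0$ for all odd $n$, so $R$ kills $\cF(D)$. The even
powers of $X$ are then reached by squaring.

Call a series \emph{null} if its coefficients at all $n\in\cN$ vanish. Suppose
that $\cF$ contains a non-zero null element, and take one, $f$, of the least
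degree $d$. We shall construct another one of smaller degree.

\smallskip
\noindent\emph{Step 1: the shape of $f$.}
Powers of $X$ whose exponents differ modulo $8$ have disjoint supports. So we
may assume that every power of $X$ in $f$ has exponent congruent to $d$ modulo
$8$. The series $T_3f$ and $T_5f$ are null and have smaller degree, so they
vanish. By Lemma~\ref{lem:taylor}(i), $\binom d3$ and $\binom d5$ are even.
Since $d$ is odd, this forces $d\equiv1\bmod 8$. Hence
\[
 f=Xg^8\quad\text{with }g\in\F_2[X].
\]
As $a_1(f)=0$, the polynomial $g$ has no constant term. Let $D\geq1$ be its
degree, so that $d=8D+1$.

\smallskip
\noindent\emph{Step 2: a second null series.}
We put
\[
 \tilde f:=\sum_{y>0\text{ odd}}q^y\,(T_yg)^2 .
\]
Let $n$ be odd. For odd $m$ with $0<m<n$, one of the numbers $(n\pm m)/2$ is
even, say $2x$, and the other is odd, say $y$. Then $(n^2-m^2)/8=xy$, and every
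solution of $2x+y=n$ in positive integers occurs exactly once. Therefore
\[
 a_{n^2}(f)=\sum_{\substack{0<m<n\\ m\text{ odd}}}a_{(n^2-m^2)/8}(g)
 =\sum_{2x+y=n}a_{xy}(g),
\]
and consequently
\[
 a_n(\tilde f)=\sum_{2x+y=n}\ \sum_{\delta\mid(x,y)}a_{xy/\delta^2}(g)
 =\sum_{\delta\mid n}a_{(n/\delta)^2}(f).
\]
This is Selberg's identity modulo $2$. It shows that $\tilde f$ is null.

\smallskip
\noindent\emph{Step 3: the degree of $\tilde f$.}
Since $D<d$, the space $\cF(D)$ has no non-zero null element. So the linear
forms $h\mapsto a_n(h)=a_1(T_nh)$ with $n\in\cN$ span its dual. For each odd
$i\leq D$ we can therefore choose $R_i\in\TT$ such that $a_1(R_ih)$ is the
coefficient of $X^i$ in $h$, for all $h\in\cF(D)$. We take $R_1=1$.

For odd $y$ and $h\in\cF(D)$ we then have
$a_1(T_yh)=\sum_ia_y(X^i)\,a_1(R_ih)$. By~\eqref{id:principle}, it follows
that $T_yg=\sum_ia_y(X^i)R_ig$. Hence
\[
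 \tilde f=\sum_{\substack{1\leq i\leq D\\ i\text{ odd}}}X^i\,(R_ig)^2\ \in\cF .
\]
The term with $i=1$ is $Xg^2$, of degree $2D+1$.

Let $i\geq3$, and write $R_i=\sum_ju_j\partial_j$ as in
Lemma~\ref{lem:taylor}(ii). By~\eqref{id:principle} applied to $\cF(i-1)$, we
have $R_iX^c=0$ for $1\leq c<i$. The case $c=1$ reads $u_0X+u_1=0$, and
$u_0,u_1$ are constants, so $u_0=u_1=0$. The cases $c=2,\dots,i-1$ then give
$u_c=0$ one after the other. Since $\deg u_j\leq j/2$, we obtain
$\deg R_ig\leq D-i/2$. Thus $X^i(R_ig)^2$ has degree at most $2D$.

So $\tilde f$ is a null element of $\cF$ of degree exactly $2D+1<d$. This
contradicts the choice of $f$ and proves Proposition~\ref{prop:NS}.\qed

\subsection{Proof of Theorem~\ref{thm:inj}}\label{ss:inj}
Suppose that $\cS(\phi)=0$ and $\phi\neq0$. By~\eqref{id:lift} and induction,
$b(m)=0$ for all $m\geq1$. Since $h_3=\pm h_1$, this implies
\begin{equation}\label{id:system}
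 c_1(tm^2)=0\quad\text{for all odd }m.
\end{equation}
In the basis of Corollary~\ref{cor:basis}, the conditions~\eqref{id:system} are
homogeneous linear equations with integer coefficients. They have a non-zero
complex solution, so they have a solution in integers that are not all even.
For this solution, the reduction of $\sum_Nc_1(N)q^N$ modulo $2$ is a non-zero
sum $f$ of powers $X^{s+8i}$.

Let $n\in\cN$, and write $n=t'm^2$ with $t'\in\{1,3,5,15\}$. Then
$n\equiv t'\bmod 8$. If $t'\neq t$, we have $n\not\equiv s\bmod 8$ and hence
$a_n(f)=0$. If $t'=t$, we have $a_n(f)=0$ by~\eqref{id:system}. This
contradicts Proposition~\ref{prop:NS}.\qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We prove Theorem~\ref{thm:main} and Corollary~\ref{cor:iso} together. Recall
that $M_{2k}^{\new}(2)=S_{2k}^{\new}(2)$. Every form in $M_{2k}(1)$ has sign
$(-1)^k$, and $\epsilon_1=(-1)^{(r+1)/2}$. Hence $M_{2k}^{\epsilon_1}(1)$ is
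$\{0\}$ if $\kappa$ is odd, and is $M_{2k}(1)$ if $\kappa$ is even.

Let $\kappa$ be odd. Then $h_0=0$, so every Jacobi form is a cusp form. By
Theorems~\ref{thm:lift} and~\ref{thm:inj}, $\cS$ embeds the Hecke module
$J_{\kappa,D_r}$ into $S_{2k}^{\new,\epsilon_2}(2)$. The dimensions agree by
Corollary~\ref{cor:dim}, which settles this case.

Let $\kappa$ be even. The cusp forms are defined by the single equation
$c_0(0)=0$. By Theorems~\ref{thm:lift} and~\ref{thm:inj} and
Corollary~\ref{cor:dim},
\[
 \dim J_{\kappa,D_r}-1\leq\dim J_{\kappa,D_r}^{\cusp}
 \leq\dim S_{2k}^{\epsilon_2}(2)=\dim J_{\kappa,D_r}-1 .
\]
So $\cS$ is onto $S_{2k}^{\epsilon_2}(2)$, and \eqref{id:oldnew} gives
\[
 J_{\kappa,D_r}^{\cusp}\cong S_{2k}^{\new,\epsilon_2}(2)\oplus S_{2k}(1).
\]
The quotient $J_{\kappa,D_r}/J_{\kappa,D_r}^{\cusp}$ is a line. By the case
$N=0$ of~\eqref{id:hecke}, $T^J(p)$ acts on it by $1+p^{2k-1}$, as $T(p)$ does
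on $\C E_{2k}$.

It remains to split off this line. The eigenvalues of $T(3)$ on $S_{2k}(2)$
have absolute value at most $4\cdot3^{k-1}$, as one sees by evaluating an
eigenform $f$ at a point where $v^k|f|$ is maximal. Since $k\geq2$, this is
less than $1+3^{2k-1}$. Hence $T^J(3)-1-3^{2k-1}$ is invertible on
$J_{\kappa,D_r}^{\cusp}$, and its kernel in $J_{\kappa,D_r}$ is a line
complementary to $J_{\kappa,D_r}^{\cusp}$. This line is stable under all
$T^J(p)$, because they commute with $T^J(3)$. We conclude that
\[
 J_{\kappa,D_r}\cong S_{2k}^{\new,\epsilon_2}(2)\oplus S_{2k}(1)\oplus\C E_{2k}
 =M_{2k}^{\new,\epsilon_2}(2)\oplus M_{2k}^{\epsilon_1}(1)
\]
as Hecke modules.\qed

\begin{thebibliography}{Mon 16}
\bibitem[Aj 15]{Aj}
A.~Ajouz: Hecke operators on Jacobi forms of lattice index and the relation to
elliptic modular forms, Ph.D. thesis, University of Siegen (2015).
\bibitem[A-L 70]{AL}
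A.~O.~L.~Atkin and J.~Lehner: Hecke operators on $\Gamma_0(m)$,
{\it Math. Ann.} {\bf 185} (1970), 134--160.
\bibitem[B-S 23]{BS}
H.~Boylan and N.-P.~Skoruppa: Jacobi forms of lattice index I. Basic theory,
preprint, arXiv:2309.04738.
\bibitem[Br 06]{Br}
K.~Bringmann: Lifting maps from a vector space of Jacobi cusp forms to a
subspace of elliptic modular forms, {\it Math. Z.} {\bf 253} (2006), 735--752.
\bibitem[Ci 83]{Ci83}
B.~A.~Cipra: On the Niwa--Shintani theta-kernel lifting of modular forms,
{\it Nagoya Math. J.} {\bf 91} (1983), 49--117.
\bibitem[Ci 89]{Ci89}
B.~A.~Cipra: On the Shimura lift, apr\`es Selberg,
{\it J. Number Theory} {\bf 32} (1989), 58--64.
\bibitem[Ge 16]{Ge}
M.~Gerbelli-Gauthier: The order of nilpotence of Hecke operators mod $2$: a new
proof, {\it Res. Number Theory} {\bf 2} (2016).
\bibitem[Ha 25]{Ha}
S.~Hayashida: Isomorphism between Jacobi forms of index $D_{2n+1}$ and elliptic
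modular forms of level $2$, preprint, arXiv:2512.15012.
\bibitem[Ik 01]{Ik}
T.~Ikeda: On the lifting of elliptic cusp forms to Siegel cusp forms of degree
$2n$, {\it Ann. of Math. (2)} {\bf 154} (2001), 641--681.
\bibitem[Ji 26]{Jin}
S.~Jin: Zagier's central period conjecture and determination of eigenforms by
fixed quadratic twists, preprint, arXiv:2612.28377.
\bibitem[Mi 89]{Mi}
T.~Miyake: {\it Modular Forms}, Springer-Verlag, Berlin (1989).
\bibitem[Moc 19]{Mocanu}
A.~Mocanu: On Jacobi forms of lattice index, Ph.D. thesis, University of
Nottingham (2019).
\bibitem[Mon 16]{Monsky}
P.~Monsky: Variations on a lemma of Nicolas and Serre, preprint,
arXiv:1604.02622.
\bibitem[N-S 12]{NS}
J.-L.~Nicolas and J.-P.~Serre: Formes modulaires modulo $2$: l'ordre de
nilpotence des op\'erateurs de Hecke, {\it C. R. Math. Acad. Sci. Paris}
{\bf 350} (2012), 343--348.
\bibitem[Ni 75]{Ni}
S.~Niwa: Modular forms of half integral weight and the integral of certain
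theta-functions, {\it Nagoya Math. J.} {\bf 56} (1975), 147--161.
\bibitem[Sh 73]{Sh}
G.~Shimura: On modular forms of half integral weight,
{\it Ann. of Math. (2)} {\bf 97} (1973), 440--481.
\bibitem[S-Z 88]{SZ}
N.-P.~Skoruppa and D.~Zagier: Jacobi forms and a certain space of modular
forms, {\it Invent. Math.} {\bf 94} (1988), 113--146.
\bibitem[U-Y 10]{UY}
M.~Ueda and S.~Yamana: On newforms for Kohnen plus spaces,
{\it Math. Z.} {\bf 264} (2010), 1--13.
\bibitem[Xu 26]{Xue}
H.~Xue: Proportion of Hecke eigenforms with nonzero central $L$-values,
preprint, arXiv:2612.44066.
\bibitem[Yam 08]{Yamana}
S.~Yamana: Jacobi forms of degree one, preprint, arXiv:0802.2139.
\bibitem[Yan 14]{Yang}
Y.~Yang: Modular forms of half-integral weights on $\SL(2,\Z)$,
{\it Nagoya Math. J.} {\bf 215} (2014), 1--66.
\end{thebibliography}

\end{document}
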